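\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{Negative-dimensional, Mellin-Barnes and Feynman parameter representations
at any loop order: failure and restoration of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At one loop, the negative-dimensional integration method (NDIM), Mellin-Barnes (MB) integrals and Feynman parametrization (FP) are known to give the same hypergeometric series. We show that among two-connected graphs this statement, for arbitrary exponents and dimension, survives only for polygons and bananas. Outside two further explicit families, every NDIM representation contains an exponentially divergent series at every kinematic point. We then restore the equivalence for all graphs. When each term is multiplied by an explicit incomplete gamma function, any one NDIM representation converges exponentially fast to the Feynman integral in the whole Euclidean region. An additional universal polynomial factor reaches every pinch-free Minkowski point. Integer exponents and Laurent coefficients are included.
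\end{abstract}
\maketitle

\section{Introduction}

Precision tests of field theory need Feynman integrals with several loops and several scales, at the masses and momenta fixed by experiment. Integration by parts, differential equations and sector decomposition each do part of this work. Hypergeometric methods are attractive because they give explicit formulas for arbitrary dimension and arbitrary exponents of propagators.

Two such methods concern us. The MB approach \cite{boos} splits sums by means of
\begin{equation}
\frac{\Gamma(\nu)}{(1+x)^{\nu}}=\int_{-i\infty}^{i\infty}\frac{ds}{2\pi i}\,\Gamma(-s)\Gamma(\nu+s)\,x^s ,
\label{mb1}
\end{equation}
and then collects residues. NDIM \cite{halliday}, later developed into the method of brackets \cite{gs,gm}, expands a Gaussian generating functional and solves a linear system for the summation indices. Each way of solving the system gives a series, and a suitable group of these series should add up to the integral.

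Suzuki, Santos and Schmidt \cite{sss} showed that NDIM, MB and FP agree for one-loop integrals with any number of legs. Much has been added since. Prausa \cite{prausa} obtained MB representations from brackets. De la Cruz \cite{cruz} and Klausen \cite{klausen} derived multiloop series from Gelfand-Kapranov-Zelevinsky (GKZ) systems, treating all coefficients of the Symanzik polynomials as free variables; see also \cite{mh}. The convergence domains of such series are described in \cite{npt}. The conic hull and triangulation methods \cite{abfg,bf} say which series to group. The work closest to ours is that of Ananthanarayan, Banik, Friot and Pathak \cite{abfp}, who extended \cite{sss} by matching bracket series with MB residue series, one by one, for nonresonant parameters.

These results identify a group of series with the integral only where the series converge. The convergence regions leave ``white regions'' uncovered \cite{white}, and the lack of a convergent representation remains an obstacle for current summation programs \cite{mba}. One then resorts to case-by-case transformation formulas or to differential equations \cite{bkov}. In Minkowski kinematics the MB integrand itself may lose its exponential decay \cite{mink}.

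Does the equivalence of \cite{sss} hold, then, for actual multiloop integrals? We give three results.
\begin{enumerate}
\item With one explicit weight inserted, any single NDIM representation of any graph equals the MB and FP integrals at \emph{all} Euclidean points, up to an error $O(K^Ce^{-K})$ in a cutoff $K$. No white region is left.
\item With a second explicit weight, the convergence is exponential at all pinch-free Minkowski points too. Neither weight requires locating any singularity.
\item Without weights the equivalence is false in general. For arbitrary exponents and dimension it holds exactly for polygons and bananas. Already for the two-loop kite, every representation diverges exponentially at every kinematic point.
\end{enumerate}
The weights come from the classical summation methods of Borel, Mittag-Leffler and Euler \cite{hardy}. Other borrowed tools are credited where they are used. To our knowledge the three results are new.

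In section II we fix the notation, work through the two-loop two-point function and introduce the weight. In section III we treat a general graph and prove the three results. Section IV compares the methods and states the limits of what is proved.

\section{Two-loop 2-point function}

We set up the calculation so that it applies to any graph with $N$ internal lines and $L$ loops. In the Euclidean metric,
\begin{equation}
\int\prod_{l=1}^L\frac{d^Dk_l}{\pi^{D/2}}\prod_{e=1}^N\frac1{(q_e^2+m_e^2)^{\nu_e}}=\frac{I}{\prod_e\Gamma(\nu_e)},\qquad
I=\int_0^\infty\prod_e d\alpha_e\,\alpha_e^{\nu_e-1}\;U^{-D/2}e^{-V/U-M}.
\label{schw}
\end{equation}
Here $U$ and $V$ are the massless Symanzik polynomials, of degrees $L$ and $L+1$, and $M=\sum m_e^2\alpha_e$. Put $F=V+UM$ and $\Lambda=\sum\nu_e-LD/2$. Integrating over the overall scale gives the FP form
\begin{equation}
I=\Gamma(\Lambda)\int_0^\infty\prod_{e<N}d\alpha_e\,\alpha_e^{\nu_e-1}\;U^{\Lambda-D/2}F^{-\Lambda}\Big|_{\alpha_N=1}.
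\label{fp}
\end{equation}
The GKZ approach uses instead $V=F$ and $M=0$. Everything below holds for both choices, except Result 3(iii), which is stated for the first.

Let $\cU$, $\cV$, $\cM$ label the nonzero monomials of $U$, $V$, $M$. Let $r$ be their total number and put $\cK=\cV\cup\cM$. A monomial $a$ has a coefficient $c_a$ and a column $A_a\in\mathbb Z^{N+1}$. The zeroth entry of $A_a$ is $1$ on $\cU\cup\cV$ and $0$ on $\cM$, and the other entries are the exponents of the $\alpha_e$. We assume that the matrix $A$ has rank $N+1$, since otherwise the integral is scaleless. Physically $c_a=1$ on $\cU$. We write $\beta=(D/2,\nu_1,\dots,\nu_N)$, $\mathbb N=\{0,1,\dots\}$, $s_S=\sum_{a\in S}s_a$ and $\|s\|=\sum|s_a|$.

NDIM expands the exponential in (\ref{schw}) and then the resulting power of $U$, with one index $s_a$ for each monomial. Comparing powers gives the constraints
\begin{equation}
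As=-\beta,\qquad\mbox{which imply}\qquad s_\cU+s_\cV=-D/2,\quad s_\cK=-\Lambda .
\label{con}
\end{equation}
A \emph{basis} $\sigma$ is a set of $N+1$ columns with $\Delta_\sigma=|\det A_\sigma|\neq0$. Set $s_j=n_j\in\mathbb N$ for $j\notin\sigma$, solve (\ref{con}) for the other indices, and call the solution $s=s(\sigma,n)$. The NDIM series of $\sigma$ is
\begin{equation}
S_\sigma=\sum_n t_\sigma(n),\qquad
t_\sigma(n)=\frac1{\Delta_\sigma\,\Gamma(-s_\cU)}\prod_{j\notin\sigma}\frac{(-c_j)^{n_j}}{n_j!}\prod_{i\in\sigma}\Gamma(-s_i)\,c_i^{s_i}.
\label{ndim}
\end{equation}
We take (\ref{ndim}) as a definition. Let $b=A_\sigma^{-1}\beta$, extended by zero outside $\sigma$. We call $\beta$ \emph{generic} if, for every $\sigma$, no $\Delta_\sigma b_i$ with $i\in\sigma$ is an integer, and neither is $\Delta_\sigma b_\cU$ when $\sigma$ meets $\cU$.

To group the series, take $\omega\in\mathbb R^r$. There are unique numbers $h^\sigma_j$ such that
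\begin{equation}
\omega\cdot u=\sum_{j\notin\sigma}h_j^\sigma u_j\qquad\mbox{whenever } Au=0 .
\label{h}
\end{equation}
We always choose $\omega$ so that no $h^\sigma_j$ vanishes. Let $T_\omega$ be the set of bases whose $h^\sigma_j$ are all positive. This is a regular triangulation: by linear programming duality, the cones spanned by its bases cover the cone $\cC$ spanned by all columns. The sums $\sum_{\sigma\in T_\omega}S_\sigma$ are the \emph{series representations} of \cite{klausen,abfg,bf}. Multiplying $\omega$ by a positive number does not change $T_\omega$.

All columns lie in an open half-space. The linear form $\sum_ex_e-Lx_0$ equals $0$ on $\cU$ and $1$ on $\cK$, so the columns of $\cU$ span a face $\cC_\cU$ of $\cC$. They are distinct vectors of zeros and ones with $x_0=1$. Hence none of them is a nonnegative combination of other columns.

Now take the two-loop kite, with arbitrary masses. It has
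\begin{equation}
U=(\alpha_1+\alpha_2)(\alpha_3+\alpha_4)+\alpha_5(\alpha_1+\alpha_2+\alpha_3+\alpha_4).
\end{equation}
Arrange the eight monomials in an array, and define a vector $u$ supported on them:
\begin{equation}
\begin{pmatrix}\alpha_1\alpha_3&\alpha_1\alpha_4&\alpha_1\alpha_5\\
\alpha_2\alpha_3&\alpha_2\alpha_4&\alpha_2\alpha_5\\
\alpha_5\alpha_3&\alpha_5\alpha_4&\cdot\end{pmatrix},\qquad
u=\begin{pmatrix}1&1&-2\\1&-3&2\\-2&2&0\end{pmatrix}.
\label{array}
\end{equation}
Specifying a combination $\sum\lambda_{kl}A_{kl}$ of these columns is the same as specifying the row and column sums of $\lambda$. In particular $Au=0$.

Suppose that the cone of $\sigma$ contains $P=A_{13}+A_{22}+A_{31}$. As $P$ lies on the face $\cC_\cU$, we have $P=\sum\lambda_{kl}A_{kl}$ with $\lambda\geq0$ supported in $\sigma$. The matrix $\lambda$ is doubly stochastic, so by Birkhoff's theorem its support contains a permutation. Exchanging the first two rows or the first two columns if necessary, we may assume that $\sigma$ contains the positions $13$, $22$ and $31$.

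These are exactly the negative entries of $u$. Therefore $n_j=ku_j$ is an allowed index for every $k\in\mathbb N$, and $s(\sigma,n)=s(\sigma,0)+ku$. Along this ray $s_\cU$ is constant, and no power of a mass or momentum changes. Since $\sum u_a=0$, the recurrence of the gamma function gives, for generic $\beta$,
\begin{equation}
\lim_{k\to\infty}\left|\frac{t_\sigma((k+1)u)}{t_\sigma(ku)}\right|=\prod_{u_a\neq0}|u_a|^{-u_a}=\frac{2^2\,3^3\,2^2}{2^2\,2^2}=27 .
\label{27}
\end{equation}
Every triangulation has a basis whose cone contains $P$. Thus \emph{every series representation of the kite diverges exponentially, for all masses and momenta}.

\subsection{Summation weight via Mellin-Barnes}

The remedy is the entire function of $\lambda$
\begin{equation}
W_K(\lambda)=1-\frac1{\Gamma(\lambda)}\int_K^\infty x^{\lambda-1}e^{-x}dx,\qquad K\geq1 .
\label{W}
\end{equation}
For $\re\lambda>0$ it equals $\Gamma(\lambda)^{-1}\int_0^Kx^{\lambda-1}e^{-x}dx$. Here and below $C$ denotes constants that may change from line to line. The two integrals give
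\begin{equation}
|W_K(\lambda)|\leq\frac{K^{\re\lambda}}{|\Gamma(\lambda)|}\quad(\re\lambda\geq1),\qquad
|1-W_K(\lambda)|\leq\frac{CK^Ce^{-K}}{|\Gamma(\lambda)|}\quad(\re\lambda\mbox{ bounded}).
\label{Wb}
\end{equation}
Insert $W_K(s)$ in (\ref{mb1}). By the second bound the integral changes by an exponentially small amount. By the first, the contour can be closed to the right for every $x>0$. For $\nu=1$ this is Borel's summation of the geometric series,
\[
\sum_{n\geq0}(-x)^nW_K(n)=\frac{1+x\,e^{-(1+x)K}}{1+x}.
\]
For a Feynman integral we shall insert $W_K(\omega\cdot s)$. The same function of the full, noninteger solution $s$ is used in all the series, so they are summed together. We never need to continue an individual $S_\sigma$.

\section{General $L$-loop function}

From now on the graph and its number of legs are arbitrary. For $0<\delta\leq\pi/2$, let $\cD_\delta$ be the set of nonzero coefficients such that
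\[
c_a>0\quad(a\in\cU),\qquad |\arg c_a-\theta|\leq\frac\pi2-\delta\quad(a\in\cK)
\]
for some common $\theta$. Every Euclidean point lies in $\cD_{\pi/2}$. All estimates are uniform on compact sets of $c\in\cD_\delta$ and of generic $\beta$.

\subsection{Mellin-Barnes integral via Feynman parametrization}

On the plane $As=-\beta$ write $s=p+iy$, and define
\[
\Phi(s)=\frac{\prod_a\Gamma(-s_a)\,c_a^{s_a}}{\Gamma(-s_\cU)} .
\]
We first bound $\Phi$. For any $\epsilon,\eta>0$, at distance at least $\eta$ from the poles,
\begin{equation}
\left|\,\ln|\Gamma(x+iy)|-x\ln|x|+\frac\pi2|y|\,\right|\leq C(1+|x|)+\epsilon|y| .
\label{stir}
\end{equation}
For $x\geq1/2$ this follows from Stirling's formula and $x\ln(1+|y|/x)\leq Cx+\epsilon|y|$. The reflection formula gives the rest. It also shows that the resulting upper bound on $1/|\Gamma|$ holds everywhere.

Apply (\ref{stir}) to each factor of $\Phi$, and put $X=1+\|p\|$. For $|x|\leq X$ we have $x\ln|x|=x\ln X+O(X)$. These terms therefore add up to $-p_\cK\ln X+O(X)$, which is $O(X)$ by (\ref{con}). Next, (\ref{con}) gives $y_\cK=O(1)$, so $\theta$ drops out and the terms linear in $y$ are at most
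\[
-\delta\sum_{a\in\cK}|y_a|-\frac\pi2\Big(\sum_{a\in\cU}|y_a|-|y_\cU|\Big)+O(1).
\]
The bracket is nonnegative, so we may replace $\pi/2$ by $2\delta/3$. Up to $O(1)$ we have $y_\cU=-y_\cV=y_\cM$, whence $|y_\cU|\leq\frac12\sum_\cK|y_a|+O(1)$. We obtain
\begin{equation}
|\Phi(p+iy)|\leq C^{1+\|p\|}\,e^{-(2\delta/3-\epsilon)\|y\|}
\label{bound}
\end{equation}
at distance at least $\eta$ from the poles. Since $1/n!\leq e^nn^{-n}$, the bound persists when some factors $\Gamma(-s_a)$ are replaced by their residues. In particular $|t_\sigma(n)|\leq C^{1+\|n\|}$.

Let $\re\beta$ be interior to $\cC$. Then there is a $p$ with $Ap=-\re\beta$ and all $p_a<0$. Let $g$ be entire and $O(e^{\delta'\|y\|})$ for some $\delta'<2\delta/3$, locally uniformly in $p$. Define
\begin{equation}
\langle g\rangle=\frac1{\Delta_\sigma}\int_{\re s=p}\ \prod_{j\notin\sigma}\frac{ds_j}{2\pi i}\;\Phi(s)\,g(s).
\label{mb}
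\end{equation}
The measure is $(2\pi)^{N+1-r}d^ry$ times the Dirac delta function of $Ay+\im\beta$, so it does not depend on $\sigma$. By Cauchy's theorem the integral does not depend on $p$.

We claim that
\begin{equation}
I=\langle1\rangle .
\label{mbfp}
\end{equation}
For $M=0$ this is Theorem 1.2 of \cite{klausen}; compare also \cite{prausa}. To prove it in general, take all $c_a>0$. Under $c_a\to c_ae^{\xi\cdot A_a}$ both sides acquire the factor $e^{-\xi\cdot\beta}$. We may thus set $c_i=1$ on a basis $\sigma$ that contains some $o\in\cU$.

Multiply (\ref{schw}) by $\prod_{j\notin\sigma}c_j^{-s_j-1}dc_j$ and integrate. For $a\in\cM$ take the term $a$ of $M$ as a new variable $x_a$. For the other $a\neq o$ let $x_a$ be the term $a$ of $U$ or $V$ divided by the term $o$. In logarithmic variables the Jacobian is $\Delta_\sigma$. With $Y=1+\sum_{\cU\setminus o}x_a$, the result is
\[
\frac1{\Delta_\sigma}\int\prod_{a\neq o}dx_a\,x_a^{-s_a-1}\;Y^{-D/2}e^{-x_\cV/Y-x_\cM}
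=\frac{\prod_a\Gamma(-s_a)}{\Delta_\sigma\,\Gamma(-s_\cU)} .
\]
Indeed the integrals over $\cK$ are gamma integrals and leave $Y^{s_\cU}$, and the remaining one is Dirichlet's integral. All of them converge absolutely.

It follows that (\ref{schw}) converges absolutely for almost all positive $c$. On any compact set of $c$, its integrand is dominated by a multiple of the integrand at such a point with smaller coefficients on $\cK$. So it converges everywhere and is continuous, and Mellin inversion gives (\ref{mbfp}). Finally, (\ref{fp}) and (\ref{mb}) are both holomorphic as long as the phases on $\cK$ lie in an arc shorter than $\pi$. This extends (\ref{mbfp}) to $\cD_\delta$.

To reach other values of $\beta$ we adapt an idea of Nilsson and Passare \cite{np}. Each facet of $\cC$ is cut out by a linear form $\ell=\Delta_\sigma b_i$ whose values on the columns lie in $\mathbb N$. Insert $\ell(\beta)=-\sum_a\ell(A_a)s_a$ in (\ref{mb}), use $-s\,\Gamma(-s)=\Gamma(1-s)$, and shift $s$ by the unit vector $e_a$. This gives
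\[
\ell(\beta)\,\langle g\rangle(\beta)=\sum_a\ell(A_a)\,c_a\,\langle g_a\rangle(\beta+A_a),
\]
where $g_a(s)=g(s+e_a)$ for $a\in\cK$ and $g_a(s)=-(s_\cU+1)g(s+e_a)$ for $a\in\cU$. Each term raises $\ell$ by at least one and lowers no other facet form. By iteration, on any bounded set of $\beta$,
\begin{equation}
\langle g\rangle(\beta)=\sum_m R_m(\beta)\,c^m\,\big\langle \pi_m(s_\cU)\,g(s+m)\big\rangle(\beta+Am).
\label{cont}
\end{equation}
The sum is finite, and each $\re\beta+Am$ is interior to $\cC$. The polynomials $\pi_m$ and the rational functions $R_m$ do not depend on $g$, and the $R_m$ are regular at generic $\beta$. Equation (\ref{cont}) is the meromorphic continuation of $\langle g\rangle$, and in particular of $I$.

Now assume $\max|\omega_a|\leq\delta/\pi$. By (\ref{stir}), $1/\Gamma(\omega\cdot s)$ grows at most like $e^{(\delta/2+\epsilon)\|y\|}$, which is slower than the decay in (\ref{bound}). Taking $g=1-W_K(\omega\cdot s)$ in (\ref{cont}) and using (\ref{Wb}), we get, for all generic $\beta$,
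\begin{equation}
I=\langle W_K(\omega\cdot s)\rangle+O(K^Ce^{-K}).
\label{approx}
\end{equation}

\subsection{Negative-dimensional series via Mellin-Barnes}

We next prove that, for fixed $K$ and every $c\in\cD_\delta$,
\begin{equation}
\langle W_K(\omega\cdot s)\rangle=\sum_{\sigma\in T_\omega}\sum_nW_K\big(\omega\cdot s(\sigma,n)\big)\,t_\sigma(n).
\label{res}
\end{equation}
This is a multidimensional Jordan lemma in the spirit of \cite{ptz}. We give a direct proof, using the sign rule of Lawrence's cone decomposition \cite{lawrence}.

For $\sigma\in T_\omega$, put $\lambda=\omega\cdot s(\sigma,n)$. By (\ref{h}), $\im\lambda$ is fixed and $\re\lambda$ is comparable to $\|n\|$ for large $n$. Hence (\ref{Wb}) and (\ref{bound}) give
\begin{equation}
|W_K(\lambda)\,t_\sigma(n)|\leq(CK/\re\lambda)^{\re\lambda}
\label{tail}
\end{equation}
for large $n$. So both sides of (\ref{res}) are holomorphic on the connected set of generic $\beta$. It suffices to treat $\beta$ real, generic and interior to $\cC$.

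For real $p$ with $Ap=-\beta$, let $Z(p)=\{a:p_a\in\mathbb Z\}$. The columns outside $Z(p)$ span $\mathbb R^{N+1}$. Otherwise some form $\Delta_\sigma b_i$ would vanish on them and would be an integer at $\beta$. Thus the walls $p_a\in\mathbb Z$ always meet transversally.

Consider points $p$ with no negative integer coordinate. Define $G(p)$ as the integral (\ref{mb}) over $\re s=p$, with $g=W_K(\omega\cdot s)$ and $\sigma$ disjoint from $Z(p)$, modified as follows. For $a\in Z(p)$ we omit the integration over $s_a$, set $s_a=p_a$, and replace $\Gamma(-s_a)$ by $(-1)^{p_a}/p_a!$. The points at which no integration remains are the \emph{vertices} $v=s(\sigma,n)$, and there $G(v)=W_K(\omega\cdot v)t_\sigma(n)$.

Move $p$ to $p'$, keeping the coordinates in $Z(p)$ fixed. The value of $G$ changes only when another coordinate $p_a$ crosses a nonnegative integer. If it crosses upward, at the point $q$, then (\ref{bound}) and the one-variable residue theorem give
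\begin{equation}
G(p)=G(p')+G(q).
\label{wall}
\end{equation}

For a vertex $v=s(\sigma,n)$ that agrees with $p$ on $Z(p)$, put
\[
\chi_v(p)=\prod_{j\notin\sigma\cup Z(p)}\Big([\,p_j<v_j\,]-[\,h^\sigma_j<0\,]\Big),
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. For all other vertices put $\chi_v(p)=0$. When $p_j$ crosses $v_j$ upward, its factor decreases by one. So $\chi_v$ also obeys (\ref{wall}). If $\chi_v(p)\neq0$, then every $h_j^\sigma(v_j-p_j)$ is nonnegative, and by (\ref{h}) their sum is $\omega\cdot(v-p)$. Therefore, for any large $R$, the sum in
\[
E(p)=G(p)-\sum_{v:\ \omega\cdot v<R}\chi_v(p)\,G(v)
\]
is finite, and $E$ obeys (\ref{wall}). Moreover $E(p)=G(p)$ if $\omega\cdot p\geq R$, and $E(p)=0$ if $p$ is a vertex with $\omega\cdot p<R$.

Start from a point $p^0$ whose coordinates are negative and not integers. Move it along a segment of length $O(R)$, crossing walls one at a time, until $\omega\cdot p\geq R$. Equation (\ref{wall}) produces $O(R)$ new points $q$, each with one integration fewer. Treat in the same way each $q$ that is not a vertex and has $\omega\cdot q<R$. A direction in which $\omega\cdot q$ increases exists because no $h_j^\sigma$ vanishes. After at most $r-N-1$ rounds, $E(p^0)$ is a signed sum of $O(R^{r-N-1})$ terms $G(p)$ with $\|p\|=O(R)$ and $\omega\cdot p\geq R$.

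The walls are periodic under the lattice $\ker A\cap\mathbb Z^r$, so their cells are bounded and have finitely many shapes. Each of these points can thus be moved within its cell, by $O(1)$, to a fixed distance $\eta$ from the walls that do not contain it. Then (\ref{Wb}), (\ref{stir}) and (\ref{bound}) give $|G(p)|\leq C^RR^{-R}$. Hence $E(p^0)\to0$ as $R\to\infty$. But $\chi_v(p^0)$ is $1$ if $\sigma\in T_\omega$ and $0$ otherwise. This proves (\ref{res}).

By (\ref{tail}), the terms with $\|n\|>BK$ add up to $O(e^{-K})$ if the constant $B$ is large enough. Together with (\ref{approx}), this gives our first result.

\medskip\noindent\textbf{Result 1.} \emph{For any graph, any $c\in\cD_\delta$, any generic $\beta$ and any regular triangulation $T_\omega$, scaled so that $\max|\omega_a|\leq\delta/\pi$,}
\begin{equation}
I=\sum_{\sigma\in T_\omega}\ \sum_{\|n\|\leq BK}W_K\big(\omega\cdot s(\sigma,n)\big)\,t_\sigma(n)+O(K^Ce^{-K}).
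\label{main}
\end{equation}
\emph{Here $B$ is any sufficiently large constant, or $\infty$. The estimate is locally uniform in $c$ and $\beta$. If $\max|\omega_a|\leq1/2$, the same formula holds at every Euclidean point.}
\medskip

For $\re\lambda\geq1$ and fixed $\im\lambda$, the weight is bounded uniformly, since $|W_K(\lambda)|\leq\Gamma(\re\lambda)/|\Gamma(\lambda)|$. So wherever the unweighted series converge absolutely, (\ref{main}) reduces to the known formula $I=\sum_{T_\omega}S_\sigma$. This happens near $c_a=\rho^{\omega_a}$ for small $\rho$, because $t_\sigma(n)$ then carries the factor $\rho^{\omega\cdot s}$. Such coefficients are usually unphysical on $\cU$.

\subsection{Minkowski kinematics and integer exponents}

Let the coefficients be real, with positive squared masses, and let $\cN\subset\cV$ be the nonempty set on which $c_a<0$. Replace these $c_a$ by $z|c_a|$. Then $F$ becomes $F_z=F_++zF_-$, where $F_\pm$ have positive coefficients. By section III~A the integral $I(z)$ is holomorphic for $|\arg z|<\pi$. Its physical value is $I_{\rm phys}=I(-1-i0)$. We call the kinematic point \emph{regular} if $I(z)$ continues holomorphically from below to a neighbourhood of $z=-1$.

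We call the point \emph{pinch-free} if, for every face $\gamma$ of the Newton polytope of $F_1$, including the polytope itself, the part $F^\gamma$ of $F=F_{-1}$ with exponents on $\gamma$ admits no positive solution of the Landau equations $F^\gamma=\partial F^\gamma/\partial\alpha_e=0$. Such points are regular. We check this with the standard contour deformation \cite{deform}.

First let $\re\beta$ be interior to $\cC$. Put $\alpha=e^x$ in (\ref{fp}), and let $v=\nabla_xF/F_1$. This vector field and its derivatives are bounded. Any limit of the vector of monomials of $F_1$, normalized to unit sum, is proportional to the vector of monomials of some face, evaluated at a positive point \cite{fulton}. By compactness and the hypothesis, $|F|/F_1+|v|$ has a positive lower bound. Taylor's formula gives, uniformly in $x$,
\[
F(x-i\tau v)=F(x)-i\tau F_1|v|^2+O(\tau^2F_1|v|^2).
\]
For small fixed $\tau$, the left side has nonpositive imaginary part and modulus comparable to $F_1(x)$. The polynomial $U$ changes only by a factor close to $1$. So on the contour $x-i\tau v$ the integrand is dominated by the Euclidean one, and the integral is holomorphic in the coefficients near their physical values.

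It remains to identify this integral with $I(z)$ for $z=-1-i\eta$ and small $\eta>0$. On every intermediate contour, $\im F_z\leq-\eta F_-(x)/2$. This bounds $|F_z|/F_1$ from below where $F_-\geq F_1/4$. Elsewhere $F\geq F_1/2$, which does the same. Cauchy's theorem therefore applies. Other generic $\beta$ follow from (\ref{cont}) with $g=1$, since an insertion of $s_\cU$ acts as $-D/2-\sum_\cV c_a\partial/\partial c_a$. The neighbourhood of $z=-1$ does not depend on $\beta$.

Now define polynomials $q_j$ and $Q_K$, for integer $K$, by
\begin{equation}
z(w)=\left(\frac{2-(1+i)w}{2-(1-i)w}\right)^{2},\qquad
z(w)^\mu=\sum_{j\geq0}q_j(\mu)w^j,\qquad Q_K(\mu)=\sum_{j=0}^Kq_j(\mu).
\label{Q}
\end{equation}
Explicitly, $q_{-1}=0$, $q_0=1$ and $2(j+1)q_{j+1}=(2j-4i\mu)q_j-(j-1)q_{j-1}$.

The real part of the fraction in (\ref{Q}) has the sign of $1-\re w$. So $z(w)$ maps $\re w<1$ onto $|\arg z|<\pi$, and $z\to-1-i0$ as $w\to1^-$. The closed unit disc meets the line $\re w=1$ only at $w=1$. At a regular point, $I(z(w))$ is therefore holomorphic on a closed disc of some radius $R_0>1$. Its Taylor polynomial of degree $K$, evaluated at $w=1$, is $I_{\rm phys}+O(R_0^{-K})$.

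On the circle $|w|=1/2$ we have $|\arg z|\leq4\arcsin(\sqrt2/4)<\pi/2$. Hence (\ref{main}) holds there uniformly, with $\delta=\pi/4$. Each term depends on $z$ only through the factor $z^{s_\cN}$. Extract the coefficient of $w^j$ by Cauchy's formula, which multiplies the error by at most $2^j$, and sum over $j\leq K$. The same extraction can be made under the integral (\ref{mb}). We arrive at the following.

\medskip\noindent\textbf{Result 2.} \emph{At every regular Minkowski point, and so at every pinch-free one, for generic $\beta$ and $\max|\omega_a|\leq1/4$,}
\begin{equation}
I_{\rm phys}=\sum_{\sigma\in T_\omega}\ \sum_{\|n\|\leq BK}Q_K(s_\cN)\,W_K(\omega\cdot s)\,t_\sigma(n)\Big|_{c\to|c|}
+O\big(R_0^{-K}+K^C(2/e)^K\big),
\label{minkowski}
\end{equation}
\emph{where $s=s(\sigma,n)$ and $R_0>1$. Also $I_{\rm phys}=\langle Q_K(s_\cN)\rangle_{c\to|c|}+O(R_0^{-K})$, and this MB integrand decays exponentially in every direction.}
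\medskip

Nongeneric parameters $\beta^0$, such as unit exponents in four dimensions, need no new rule. Take $\beta=\beta^0-(\epsilon,0,\dots,0)+\epsilon'\beta^1$, where none of the linear forms in the definition of genericity vanishes at $\beta^1$. The torus $|\epsilon|=\epsilon_0$, $|\epsilon'|=\epsilon_1$, with $\epsilon_1\ll\epsilon_0\ll1$, consists of generic points. On it (\ref{main}) holds uniformly, and so does (\ref{minkowski}) at pinch-free points. By Cauchy's formula, each Laurent coefficient of $I$ is the limit of the corresponding coefficient of the finite sums, at the same rate. When dimensional regularization suffices, it is given by the coefficient of $(\epsilon')^0$. One simply expands each term, including its weight.

\subsection{Negative-dimensional series without weights}

Our last task is to decide when the weights can be dispensed with. We do not presuppose any rule for grouping the series. Suppose that at some $c\in\cD_\delta$ there are constants $\kappa_\sigma$ such that
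\begin{equation}
I=\sum_\sigma\kappa_\sigma S_\sigma,\qquad S_\sigma\mbox{ absolutely convergent whenever }\kappa_\sigma\neq0,
\label{hyp}
\end{equation}
for all real generic $\beta$ near $0$. We first show that \emph{the cones of the bases with $\kappa_\sigma\neq0$ must cover $\cC_\cU$}. The method is to replace $\beta$ by $\epsilon\beta$ and compare the leading poles as $\epsilon\to0$.

\emph{The series.} Bases that miss $\cU$ give $S_\sigma=0$, so we ignore them. Write $s(\sigma,n)=u-\epsilon b$, with $Au=0$. The order of the pole of $t_\sigma(n)$ is the number of $i\in\sigma$ with $u_i\in\mathbb N$, reduced by one if $u_\cU\in\mathbb N$. For $n=0$ the order is $N$. For $n\neq0$ some $u_i$ is negative. If it is the only entry outside $\mathbb N$, then $A_i$ is a nonnegative combination of other columns, so $i\notin\cU$ and $u_\cU\in\mathbb N$. In every case with $n\neq0$, the order is therefore at most $N-1$. Thus
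\begin{equation}
\lim_{\epsilon\to0}\epsilon^NS_\sigma(\epsilon\beta)=b_\cU\,\Omega_\sigma(\beta),\qquad
\Omega_\sigma=\frac1{\Delta_\sigma\prod_{i\in\sigma}b_i}.
\label{lim}
\end{equation}
To justify the termwise limit, remove the pole and zero factors just counted. By Stirling's formula, what remains of $|t_\sigma(n)|$ for small real $\beta$ is comparable, uniformly in $n$, to a function of $n$ times $(1+|u_\cU|)^{-b_\cU}\prod_{i\in\sigma}(1+|u_i|)^{b_i}$. This expression is convex in $\beta$. So the terms are dominated by their values at finitely many generic points whose convex hull surrounds $0$, and those values are summable by (\ref{hyp}).

\emph{The integral.} Let $\beta$ be interior to $\cC$. By homogeneity we may take $\theta=0$. Put $\alpha=e^{x/\epsilon}$ in (\ref{schw}). Let $\phi_\cU(x)$ be the largest scalar product of $x$ with an exponent vector in $\cU$, define $\phi_\cV$ and $\phi_\cM$ likewise, and put $\phi=\max(\phi_\cV-\phi_\cU,\phi_\cM)$. For $\epsilon\leq1$ the integrand is bounded by $C\exp(\nu\cdot x-\frac D2\phi_\cU-e^{\phi}/C)$, which is integrable because (\ref{schw}) converges for all positive $c$. Hence
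\[
\lim_{\epsilon\to0}\epsilon^NI(\epsilon\beta)=\int_{\phi<0}d^Nx\;e^{\nu\cdot x-\frac D2\phi_\cU(x)} .
\]
This is the tropical limit familiar from the Hepp bound \cite{panzer}. It does not depend on $c$. We may thus evaluate it at $c_a=\rho^{\omega_a}$, where $I=\sum_{T_\omega}S_\sigma$. Using (\ref{lim}) we get an identity of rational functions,
\begin{equation}
\sum_\sigma\kappa_\sigma\,b_\cU\,\Omega_\sigma=\sum_{\sigma\in T_\omega}b_\cU\,\Omega_\sigma ,
\label{rat}
\end{equation}
in which $b_\cU$ depends on $\sigma$.

\emph{The covering.} This step is a form of Filliman's duality \cite{filliman}. Define $\Omega_\tau$ in the same way for a set $\tau$ of columns that is a basis of a subspace with a volume form. On a hyperplane $\ell=0$ of that subspace, with the volume form induced by $\ell$,
\begin{equation}
\ell\,\Omega_\tau\big|_{\ell=0}=\begin{cases}{\rm sign}\,\ell(A_i)\ \Omega_{\tau\setminus i}&\mbox{if $\tau\setminus i$ spans the hyperplane,}\\0&\mbox{if there is no such $i$.}\end{cases}
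\label{jump}
\end{equation}
The jump across the hyperplane of the indicator function $1_\tau$ of the cone of $\tau$ obeys the same rule. It follows that $\sum k_\tau\Omega_\tau=0$ implies $\sum k_\tau1_\tau=0$ almost everywhere. Indeed this is clear in dimension one. In higher dimension the second sum has no jumps, by induction, and it vanishes outside a half-space.

Apply (\ref{jump}) repeatedly to (\ref{rat}), along a chain of faces from $\cC$ down to $\cC_\cU$, each a facet of the previous one. All the signs are positive. At the end $b_\cU=D/2$ for every surviving basis, so this factor cancels. Now pass to indicator functions. The cones that survive on the right cover $\cC_\cU$, because $T_\omega$ covers $\cC$. So the cones on the left cover it almost everywhere, and hence everywhere, as they are closed. This proves the covering statement.

\emph{The graphs.} Let $\Theta_{p,q}$ consist of two vertices joined by one chain of $p$ lines and by $q$ single lines. The polygons are $\Theta_{p,1}$ and the bananas are $\Theta_{1,q}$. Let $H$ be the triangle with two doubled sides.

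A two-connected graph is either some $\Theta_{p,q}$, or has the kite or $H$ as a minor. To see this, merge parallel lines. If a single line is left, the graph is a banana. If what is left is neither a line nor a cycle, it contains two vertices joined by three internally disjoint paths, at most one of which is a single line. These contract to the kite. If a cycle is left, then two multiple sides give the minor $H$, and at most one multiple side gives $\Theta_{p,q}$.

The monomials of $U$ that contain every deleted line of a minor and no contracted line span a face of $\cC_\cU$. Up to a common factor they are the monomials of the minor's $U$. It therefore suffices to examine the minors.

For $H$, the monomials are the complements of those of the kite, which is an invertible linear change of the columns. For $\Theta_{3,3}$,
\[
U=(\alpha_1+\alpha_2+\alpha_3)(\alpha_5\alpha_6+\alpha_4\alpha_6+\alpha_4\alpha_5)+\alpha_4\alpha_5\alpha_6 ,
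\]
and the nine monomials of the product span a face and fill a complete $3\times3$ array. In both cases linear combinations are again determined by row and column sums, and conversely. The argument leading to (\ref{27}) applies, with an arbitrary permutation of rows allowed for $\Theta_{3,3}$. Every basis whose cone contains $P$ thus has terms with limiting ratio $27$.

The kite, $H$ and all $\Theta_{p,q}$ with $p,q\geq2$ have the minor $\Theta_{2,2}$, for which $U=(\alpha_1+\alpha_2)(\alpha_3+\alpha_4)+\alpha_3\alpha_4$. The product gives a square face, with $A_{11}+A_{22}=A_{12}+A_{21}$. A basis whose cone contains this point contains a diagonal of the square. Take $u=-1$ on that diagonal and $u=1$ on the other. By Stirling's formula, $|t_\sigma(ku)|$ behaves like a nonzero multiple of $k^{\ell(\beta)-2}$, where $\ell$ is the sum of the $b_i$ over the square. The form $\ell$ is not zero, so $S_\sigma$ diverges for all generic $\beta$ in the half-space $\ell(\beta)>2$.

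Conversely, consider a polygon or banana with nonzero masses kept in $M$. The columns of $\cU$ are linearly independent. Adding a combination of rows of $A$ to $\omega$ does not change the $h_j^\sigma$, so admissible vectors $\omega$ are dense among those that vanish on $\cU$. Choose one whose entries on $\cV$ exceed all its entries on $\cM$.

For $\sigma\in T_\omega$ there is a linear form $\xi$ with $\xi(A_a)\leq\omega_a$ for all $a$, and with equality on $\sigma$. Each column of $\cV$ is a column of $\cU$ plus one of $\cM$, so $\sigma$ does not meet $\cV$. All the series thus converge, for every generic $\beta$, when $m_e^2$ is near $\rho^{\omega_e}$ and $\rho$ and the momenta are small. Series of this kind are known \cite{boos,sss,bbbs}; we include the argument to complete the classification.

\medskip\noindent\textbf{Result 3.} \emph{Let the graph be two-connected, with the physical coefficients $c_a=1$ on $\cU$.}
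\begin{enumerate}
\item[(i)] \emph{Unless it is $\Theta_{p,q}$ with $\min(p,q)\leq2$, every series representation contains an exponentially divergent series, for all generic $\beta$ and all masses and momenta. At no point of any $\cD_\delta$ does (\ref{hyp}) hold for all real generic $\beta$ near $0$.}
\item[(ii)] \emph{Unless it is a polygon or a banana, at no point of any $\cD_\delta$ does (\ref{hyp}) hold for all generic $\beta$.}
\item[(iii)] \emph{For polygons and bananas with nonzero masses kept in $M$, (\ref{hyp}) holds for all generic $\beta$ in an open Euclidean region.}
\end{enumerate}

\section{Discussion and Conclusion}

At one loop the monomials of $U$ are linearly independent, and their coefficients can be absorbed by rescaling the $\alpha_e$. The same is true for bananas. For every other two-connected graph some hypergeometric variables are frozen at unit modulus, and no choice of kinematics makes them small. This is the source of the divergences. The MB integral is insensitive to the moduli of these variables, and the weight transfers that property to the series.

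The table compares the two ways of using the NDIM solutions.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline & Plain series & Weighted series\\
\hline Graphs, for arbitrary $D$ and $\nu_e$ & polygons and bananas & all\\
\hline Triangulation & depends on the kinematics & any regular one\\
\hline Euclidean region & white regions can remain & all of it\\
\hline Minkowski region & inside the convergence domains & all pinch-free points\\
\hline
\end{tabular}
\end{center}

The results have limits. Result 3 concerns expansion in monomials, with constant $\kappa_\sigma$ and absolute convergence. It does not exclude convergent sums obtained loop by loop, from factorized polynomials \cite{gs}, or by special methods such as that of \cite{bw} for the massless kite. In Result 2 the radius $R_0$ approaches $1$ near a singularity, and nothing is claimed at points that are not regular. Finally, (\ref{main}) and (\ref{minkowski}) use $O(K^{r-N-1})$ terms for a number of digits proportional to $K$. This is the scaling of a geometrically convergent series of the same multiplicity, but $r$ grows quickly with the graph, and we make no claim about numerical efficiency.

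\subsection{Conclusion}

The one-loop equivalence of NDIM, MB and FP extends, as an identity between convergent series for arbitrary exponents and dimension, only to bananas. It extends to every scalar Feynman integral once the NDIM terms are multiplied by $W_K(\omega\cdot s)$, and also by $Q_K(s_\cN)$ for timelike invariants. In this form one triangulation serves the whole Euclidean region and all pinch-free Minkowski points, with an exponentially small error, at every loop order and every order of the Laurent expansion.

\end{document}
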